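\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}

\title{Smoothed Linear Convergence of Pacing Dynamics\\ and of All Cooperative Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Advertising platforms enforce budgets with controllers that adjust each buyer's pacing multiplier in response to her own spending. Afiouni and Kroer showed that pacing equilibria exist in every mechanism in which weaker competition never lowers a buyer's payment. Their convergence guarantees require further conditions on payments, and are approximate or hold in time average. We ask whether monotonicity alone makes the controllers converge.

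At a fixed budget vector, multiplicative-weights pacing can cycle forever. We prove that an arbitrarily small random shading of the budgets restores convergence. With high probability, from any initial multipliers, the last iterate converges linearly to an exact equilibrium of the shaded and smoothed market, at a rate polynomial in the market parameters and the amount of shading. The guarantee extends to noisy payments.

These results follow from a quantitative counterpart of Hirsch's generic convergence theorem. Take any Lipschitz cooperative vector field on $[0,1]^n$ and any initial point, and add to all coordinates one drift drawn uniformly from an interval of length $H$. With probability $1-\rho$, the flow stays within $\gamma$ of an equilibrium after time $O\bigl(\frac{n}{\rho H}\log\frac{nG}{\rho H\gamma}\bigr)$, where $G$ bounds the speed. This bound does not involve the Lipschitz constant, and it is optimal up to an absolute constant for small $\gamma$. We also obtain smoothed linear convergence of gradient play in all smooth supermodular games on boxes.
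\end{abstract}

\section{Introduction}

Most advertisers on a large platform never place a bid themselves. They state their values and a budget, and a controller bids for them. In a common design, the controller multiplies all of an advertiser's values by one number in $(0,1]$, her \emph{pacing multiplier}. It lowers this number when she spends too fast and raises it when she spends too slowly. Each controller watches a single campaign. Since campaigns compete, the controllers form a dynamical system, whose rest points are the \emph{pacing equilibria} of the market.

An equilibrium describes the platform only if the controllers reach it. They must do so quickly, and from whichever multipliers are in place when campaigns enter or the mechanism changes. In first-price auctions, equilibria solve a convex program \citep{conitzer} and simple adjustment rules converge \citep{borgs}. In second-price auctions, finding an equilibrium is PPAD-hard \citep{ckk}.

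\citet{aka} identified a property of first-price payments that makes sense for any mechanism: a buyer's payment does not fall when her opponents lower their bids. This property, \emph{opponent inverse monotonicity}, guarantees that an equilibrium exists. For dynamics they need more. The updates of \citet{borgs} reach an approximate equilibrium if payments grow polynomially when all bids are scaled up. Multiplicative-weights updates satisfy the equilibrium conditions in time average if payments grow polynomially in a buyer's own bid and the step size lies in a certain interval, which is assumed nonempty. Both growth conditions can fail under a price ceiling, or when bids decide priority and winners pay posted prices. This leaves the following question:
\begin{quote}
\emph{Does opponent inverse monotonicity by itself make pacing controllers converge quickly to an equilibrium?}
\end{quote}

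The difficulty is not specific to auctions. Under this property the controllers form a \emph{cooperative system}: the velocity of each coordinate is nondecreasing in the other coordinates. Such systems can have many equilibria, and they can contain arbitrary dynamics on unstable invariant sets \citep{smale}. The classical theorem of \citet{hirsch85} says that almost every bounded trajectory of a smooth irreducible cooperative system approaches the equilibria, but it says nothing about how long this takes. To our knowledge, no bound on the convergence time was known for the class as a whole. We prove an optimal bound in the smoothed sense of \citet{st}, and use it to answer the question.

\subsection{Contributions}

\subsubsection{A limitation of fixed budgets.}
For every small step size, there is a six-buyer mechanism satisfying opponent inverse monotonicity in which multiplicative-weights pacing overspends some budget by at least $3/16$ in every round (Proposition~\ref{prop:cycle}). The question therefore has a negative answer in the worst case.

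\subsubsection{A convergence rate for every cooperative system.}
Add a random scalar drift to an arbitrary Lipschitz cooperative system on a box. We show that its trajectory converges exponentially fast, with explicit constants that include the initial transient (Theorem~\ref{thm:flow}). We assume no irreducibility, differentiability, potential function, contraction or uniqueness. The rate is optimal (Proposition~\ref{prop:lower}). In addition, each coordinate has expected speed $O(1/t)$ at time $t$, with a constant independent of the dimension. Linear convergence carries over to discrete time, with a step size that does not depend on the target accuracy (Theorem~\ref{thm:discrete}). In particular, it holds for gradient play in supermodular games (Corollary~\ref{cor:games}).

\subsubsection{Linear convergence of pacing.}
Let the platform multiply all budgets by a uniformly random factor in $[1-\varepsilon,1]$. Under opponent inverse monotonicity alone, with probability $1-\rho$, multiplicative-weights pacing in the smoothed mechanism converges linearly to an exact equilibrium for the shaded budgets (Theorem~\ref{thm:pacing}). The error bound halves after a number of rounds that is polynomial in $n$, $1/\varepsilon$, $1/\rho$ and the scale parameters of the market. The controllers may also draw their factors independently, in which case they need no shared randomness.

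\subsubsection{Realized payments and sign updates.}
When the controllers observe only random realized payments, the iterates in the second half of a horizon $T$ are within $\tilde O(T^{-1/2})$ of an exact equilibrium (Theorem~\ref{thm:realized}). With shading, the updates of \citet{borgs} also reach an approximate equilibrium in polynomially many rounds (Theorem~\ref{thm:sign}). Thus random shading replaces both growth conditions of \citet{aka}. Their guarantees remain complementary to ours, because they hold at every budget vector.

\subsection{Implications for Platform Design}

A platform that wants stable pacing has one property to check, namely that stronger competition never raises a buyer's payment. Price ceilings, posted prices and other rules that flatten payments are compatible with this property. The controllers need not be redesigned or reset to an extreme state. It suffices to use a small enough step size and to aim at a slightly reduced, random spending target. Since the targets are only reduced, the limit respects the true budgets, and each paced buyer spends at least a $1-\varepsilon$ fraction of hers.

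\subsection{Additional Related Literature}

Other convergence guarantees for pacing rest on a convex program \citep{gao,xie}, on strong monotonicity of the spending map \citep{bg}, or on a diagonal dominance condition that makes the updates contractive \citep{akb}. Each of these structures forces the equilibrium multipliers to be unique, which our assumption does not. The multiplicative update is an instance of dual mirror descent \citep{blm}. \citet{gaitonde} prove welfare and regret guarantees that do not require convergence, and \citet{paesleme} exhibit periodic behavior in autobidding systems.

Generic convergence of monotone systems was developed by \citet{hirsch85,hirsch88}; see \citet{smith}. Stochastic versions are due to \citet{bh}, \citet{benaim} and \citet{jiang}, and \citet{hs} apply the theory to learning in supermodular games. These results are asymptotic. Iteration from an extreme point converges monotonically \citep{topkis}, and adaptive play is eventually confined between the extreme equilibria \citep{mr}. Neither fact gives convergence from an arbitrary point, or a linear rate. For a different monotone problem, deterministic mean-payoff games, \citet{ls} give a smoothed analysis in which all weights are perturbed independently.

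Our proofs borrow several ideas. Comparing a solution with its own rescaling in time, in order to bound its time derivative, goes back to \citet{bc} for homogeneous equations. Choosing a parameter at which a monotone function has bounded slope is the monotonicity trick of \citet{struwe}. Deducing exponential decay from an integral bound is in the spirit of \citet{datko}, and our separation of trajectories resembles Hirsch's limit set dichotomy. Absorbing noise into a shift of the iterates is standard; \citet{bichler} give a recent use with monotone barriers. Our main new step is to dominate a speed-dependent change of time by a change of drift, and to repeat this at every scale.

\section{Model}\label{sec:model}

We use the model of \citet{aka}. There are $n$ buyers. Buyer $i$ has a per-round budget $B_i>0$ and a valuation $v_i$ over outcomes, with values in $[0,\bar V]$. She bids $\alpha_iv_i$, where $\alpha_i\in(0,1]$. The mechanism chooses an outcome and nonnegative payments. It is measurable and individually rational, so buyer $i$ pays at most $\alpha_i\bar V$. In the \emph{$\delta$-smoothed} mechanism, each bid is first multiplied by an independent uniform variable in $[1-\delta,1]$.

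Let $p_i(\alpha)$ be the expected payment of buyer $i$, and put $G=\max\{1,\bar V/\min_iB_i\}$. We use two regularity properties: for some $L\ge G$,
\begin{equation}\label{eq:reg}
0\le p_i(\alpha)\le\alpha_i\bar V,
\qquad
|p_i(\alpha)-p_i(\alpha')|\le LB_i\,\|\ln\alpha-\ln\alpha'\|_\infty .
\end{equation}
Every $\delta$-smoothed mechanism satisfies \eqref{eq:reg} with $L=nG/\delta$, as shown by \citet{aka}. Indeed, changing one $\ln\alpha_j$ by $\ell$ changes the law of the perturbed bids by at most $|\ell|/\delta$ in total variation. Our results hold for any function $p$ satisfying \eqref{eq:reg} and the following assumption, so the mechanism and the values may also be redrawn independently in each round.

\begin{assumption}[Opponent inverse monotonicity]\label{ass:oim}
For all $j\ne i$, the payment $p_i(\alpha)$ is nonincreasing in $\alpha_j$.
\end{assumption}

Smoothing preserves this property. We do not assume that $p_i$ is monotone in $\alpha_i$.

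\begin{definition}[Pacing equilibrium]
A vector $\alpha$ is a \emph{$\gamma$-approximate pacing equilibrium} for budgets $B$ if, for each $i$, we have $p_i(\alpha)\le(1+\gamma)B_i$, and either $p_i(\alpha)\ge(1-\gamma)B_i$ or $\alpha_i\ge1-\gamma$. It is an \emph{exact} pacing equilibrium if this holds with $\gamma=0$.
\end{definition}

\paragraph{Dynamics.}
Fix initial multipliers $\alpha^0\in(0,1]^n$, gains $w_i\in(0,1]$ and a step size $\eta>0$. After observing the payment $P_i^t$ in round $t$, the \emph{multiplicative-weights} (MW) controller sets
\begin{equation}\label{eq:mw}
\alpha_i^{t+1}=\min\Bigl\{1,\ \alpha_i^t\exp\bigl(\eta w_i(s_i-P_i^t/B_i)\bigr)\Bigr\}.
\end{equation}
Here $s_i$ is a \emph{shading factor}. With $w_i=B_i/\max_jB_j$ and $P_i^t=p_i(\alpha^t)$, this is the MW algorithm of \citet{aka}, run on the budgets $s_iB_i$ with step size $\eta/\max_jB_j$.

For $\varepsilon\in(0,1/2]$, we draw each $s_i$ uniformly from $[1-\varepsilon,1]$, once, after the market and $\alpha^0$ have been fixed. Under \emph{common shading} all $s_i$ are equal, and we set $q=1$. Under \emph{independent shading} they are independent, and we set $q=n$. Finally, let
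\[
D=1+\max\bigl\{\ln(4G),\ \max\nolimits_i\ln(1/\alpha_i^0)\bigr\}.
\]

\section{A Limitation of Fixed Budgets}\label{sec:cycle}

Without shading, Assumption~\ref{ass:oim} does not give convergence, even to an approximate equilibrium, and small steps do not help.

\begin{proposition}[Persistent cycling]\label{prop:cycle}
Let $\delta\in(0,1/10]$ and $\eta\in(0,1/4]$. There is an individually rational mechanism with $n=6$, $\bar V=100$ and unit budgets that has the following properties. Each payment is nondecreasing in the buyer's own bid and nonincreasing in the other bids. For some $\alpha^0\in[e^{-3},1]^6$, the update \eqref{eq:mw} on the $\delta$-smoothed mechanism, with $s_i=w_i=1$ and $P_i^t=p_i(\alpha^t)$, satisfies $\max_ip_i(\alpha^t)\ge19/16$ for all $t$.
\end{proposition}

In the example, a wave of overspending travels around a ring of buyers. The next section shows that such behavior is fragile in every cooperative system, and measures how fragile it is.

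\section{Cooperative Systems}\label{sec:coop}

Vectors are ordered coordinatewise, and $[x,y]$ denotes an order interval. Let $K=[a,b]\subset\R^n$ be a box with $a_i<b_i$, let $R=\sum_i(b_i-a_i)$, and let $\Pi$ be the coordinatewise projection onto $K$. Throughout this section, $F:K\to\R^n$ is $L$-Lipschitz in the sup norm, with $L>0$, and \emph{cooperative}: $F_i$ is nondecreasing in $x_j$ for all $j\ne i$.

For $x\in K$ and $v\in\R^n$, let $\pi_i(x,v)$ equal $\max\{v_i,0\}$ if $x_i=a_i$, $\min\{v_i,0\}$ if $x_i=b_i$, and $v_i$ otherwise. For $\theta\in\R$, a \emph{$\theta$-solution} is a Lipschitz path in $K$ that satisfies
\[
\dot x=\pi\bigl(x,F(x)+\theta\one\bigr)\quad\text{for almost every }t.
\]
There is exactly one such path from each initial point \citep{dn}. The \emph{residual} is $r_\theta(x)=\|\pi(x,F(x)+\theta\one)\|_\infty$, and an \emph{equilibrium} of $F+\theta\one$ is a point with zero residual.

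\subsection{Continuous Time}

\begin{theorem}[Smoothed convergence of cooperative flows]\label{thm:flow}
Fix an initial point in $K$, and let $x^\theta$ be the $\theta$-solution from that point. Draw $\theta$ uniformly from a compact interval $\Theta$ of length $H>0$, and let $G=\max_{x\in K,\,\theta\in\Theta}\|F(x)+\theta\one\|_\infty$. Then $x^\theta(t)$ converges almost surely to an equilibrium $x^\theta(\infty)$ of $F+\theta\one$. Moreover:
\begin{enumerate}
\item For every $i$ and every $t>0$,
\[
\E\,\bigl|\pi_i\bigl(x^\theta(t),F(x^\theta(t))+\theta\one\bigr)\bigr|\le\frac{G(b_i-a_i)}{Ht}.
\]
\item Let $\rho\in(0,1)$, $\gamma\in(0,R]$ and $M=4R/(\rho H)$. With probability at least $1-\rho$,
\[
\|x^\theta(t)-x^\theta(\infty)\|_1\le\gamma\qquad\text{for all }t\ge17M\ln(60MG/\gamma).
\]
\end{enumerate}
\end{theorem}

The idea is that extra drift can pay for a change of clock. Suppose that a trajectory has speed at most $g(t)$. Running it faster or slower by a relative amount $\lambda/g(t)$ changes its velocity by about $|\lambda|$ at most. The retimed trajectory therefore stays below the one whose drift is larger by about $|\lambda|$. Letting $\lambda\to0$ gives the central inequality of the paper,
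\begin{equation}\label{eq:key}
|\partial_tx_i^\theta(t)|\int_0^t\frac{du}{g(u)}\ \le\ \partial_\theta x_i^\theta(t).
\end{equation}
The right side has integral at most $b_i-a_i$ over $\theta$. Taking $g=G$ gives part~(1). Taking $g$ to be the actual speed gives a differential inequality, which forces the speed to become exponentially small at some time. The point reached at that time is then a permanent barrier for the trajectories with slightly larger or smaller drift. Two such barriers trap the trajectory of interest, which gives part~(2).

Randomizing the initial point instead of the drift cannot give such a bound: the scalar system $\dot x=\mu$ is arbitrarily slow for small $\mu>0$. The next result shows that part~(2) is optimal up to an absolute constant when $\gamma\le\rho/(4n)$.

\begin{proposition}[Optimality]\label{prop:lower}
For all $n$, $H>0$ and $\rho\in(0,1/2]$, there is an instance with $K=[0,1]^n$ and $G\le H$ in which, with probability at least $\rho$, we have $\|x^\theta(t)-x^\theta(\infty)\|_1\ge\frac12e^{-2\rho Ht/n}$ for all $t\ge0$.
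\end{proposition}

\subsection{Discrete Time}

Fix $z_0\in K$. For a drift vector $\vartheta\in\R^n$, define the iterates
\[
z_0(\vartheta)=z_0,\qquad z_{k+1}(\vartheta)=\Pi\bigl(z_k(\vartheta)+\eta(F(z_k(\vartheta))+\vartheta)\bigr).
\]

\begin{theorem}[Smoothed linear convergence]\label{thm:discrete}
Let $C\subset\R^n$ be a translate of $[0,H]^n$, with $H>0$. Draw $\vartheta$ uniformly from the diagonal of $C$ in direction $\one$, and set $q=1$, or uniformly from $C$, and set $q=n$. Let $G\ge\max_{x\in K,\,\vartheta\in C}\|F(x)+\vartheta\|_\infty$ and $\rho\in(0,1)$. Choose
\begin{equation}\label{eq:params}
M\ge\max\Bigl\{\frac1L,\frac{2qR}{\rho H}\Bigr\},\qquad
0<\eta\le\frac1{128L^2M},\qquad
N=\Bigl\lceil\frac{66M\ln(256LM)}{\eta}\Bigr\rceil .
\end{equation}
With probability at least $1-\rho$, there is an equilibrium $z^*$ of $F+\vartheta$ such that
\begin{equation}\label{eq:good}
\|z_k(\vartheta+h\one)-z^*\|_1\le8M\max\bigl\{G\,2^{-k/N},\,|h|\bigr\}
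\qquad\text{for all }k\ge0\text{ and }h\in\R.
\end{equation}
\end{theorem}

The case $h=0$ is linear convergence. It does not follow directly from Theorem~\ref{thm:flow}, because the iterates have no continuous time symmetry and the discretization error is proportional to $\eta$. However, this error is also proportional to the current speed. Once the iterates are trapped in a small box they move slowly, so the argument can be repeated at half the scale with the same $\eta$.

The case $h\ne0$ lets us tolerate errors in the updates.

\begin{theorem}[Robustness]\label{thm:noise}
In the setting of Theorem~\ref{thm:discrete}, fix $\vartheta$ and $z^*$ satisfying \eqref{eq:good}. Let $y_0=z_0$ and
\[
y_{k+1}=\Pi\bigl(y_k+\eta(F(y_k)+\vartheta+\xi_k+\zeta_k)\bigr),
\]
where $(\xi_k)$ is a martingale difference sequence with $\|\xi_k\|_\infty\le G$, and $(\zeta_k)$ is arbitrary with $\|\zeta_k\|_\infty\le\beta$. For every integer $T\ge1$, with probability at least $1-\rho$, all $k\le T$ satisfy
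\[
\|y_k-z^*\|_\infty\le8M\bigl(G\,2^{-k/N}+\beta\bigr)+37MG\sqrt{\eta L\ln(2nT/\rho)}.
\]
\end{theorem}

\subsection{Supermodular Games}

Consider a game in which each player chooses a point in a box. Let $F$ list the partial derivatives of each player's payoff in her own variables. If the game is supermodular, then $F$ is cooperative. Adding a linear term to each payoff adds a constant vector to $F$. Theorem~\ref{thm:discrete} therefore gives the following.

\begin{corollary}[Gradient play]\label{cor:games}
Suppose that the game is supermodular and $F$ is $L$-Lipschitz. Add $\vartheta_ix_i$ to the payoff of the player who controls $x_i$, with $\vartheta$ and the parameters chosen as in Theorem~\ref{thm:discrete}. From any fixed initial profile, with probability at least $1-\rho$, projected gradient play satisfies $\|z_k-z^*\|_1\le8MG\,2^{-k/N}$ for all $k$. The limit $z^*$ satisfies every player's first-order conditions in the perturbed game. It is a Nash equilibrium of that game if each payoff is concave in the player's own strategy.
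\end{corollary}

\section{Pacing in General Abstract Mechanisms}\label{sec:pacing}

We return to the model of Section~\ref{sec:model}, and assume only \eqref{eq:reg} and Assumption~\ref{ass:oim}. In the coordinates $x_i=(\ln\alpha_i)/w_i$, the update \eqref{eq:mw} is a cooperative iteration whose drift is the vector of shading factors.

\subsection{Multiplicative-Weights Updates}

For $\rho\in(0,1)$, let
\[
M=\frac{2qD}{\varepsilon\rho}\sum_{i=1}^n\frac1{w_i},
\]
and choose $\eta$ and $N$ as in \eqref{eq:params}.

\begin{theorem}[Linear last-iterate convergence of pacing]\label{thm:pacing}
Run \eqref{eq:mw} with $P_i^t=p_i(\alpha^t)$, under common or independent shading. With probability at least $1-\rho$, there is an exact pacing equilibrium $\alpha^*$ for the budgets $(s_iB_i)_i$ such that
\[
\|\ln\alpha^t-\ln\alpha^*\|_1\le8MG\,2^{-t/N}\qquad\text{for all }t\ge0.
\]
\end{theorem}

For the original budgets, $\alpha^*$ is budget-feasible and $\varepsilon$-approximate. With unit gains, common shading and the largest allowed step size, the bound halves every $\tilde O\bigl((nDL/(\varepsilon\rho))^2\bigr)$ rounds. Proposition~\ref{prop:cycle} shows that the exceptional set of budgets can be nonempty.

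\begin{remark}[Large markets]
Theorem~\ref{thm:flow}(1) applies to the continuous-time version of \eqref{eq:mw} with common shading. It bounds buyer $i$'s expected error $|s_i-p_i/B_i|$ at time $t$ by $GD/(w_i\varepsilon t)$, where only overspending counts as an error when $\alpha_i=1$. This bound depends neither on the number of buyers nor on the amount of smoothing.
\end{remark}

\subsection{Realized Payments}

In practice a controller sees a random payment, whose mean may satisfy Assumption~\ref{ass:oim} only approximately.

\begin{theorem}[Pacing with realized payments]\label{thm:realized}
Run \eqref{eq:mw} with payments $P_i^t\in[0,\alpha_i^t\bar V]$ whose conditional means, given the past and the shading factors, are within $\beta B_i$ of $p_i(\alpha^t)$. For every integer $T\ge1$, with probability at least $1-2\rho$, there is an exact pacing equilibrium $\alpha^*$ for the budgets $(s_iB_i)_i$ such that all $t\le T$ satisfy
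\[
\|\ln\alpha^t-\ln\alpha^*\|_\infty\le8M\bigl(G\,2^{-t/N}+\beta\bigr)+37MG\sqrt{\eta L\ln(2nT/\rho)}.
\]
\end{theorem}

For large $T$ we may take $\eta=132M\ln(256LM)(\log_2T)/T$. Then $N\le T/\log_2T$, so when $\beta=0$ the error is $\tilde O(T^{-1/2})$ throughout the rounds $T/2\le t\le T$. The theorem covers discontinuous mechanisms run with freshly perturbed bids in each round.

\subsection{Budget Dynamics of Borgs et al.}

The rule of \citet{borgs} uses only the sign of the spending error. With a common shading factor $s$, it is
\begin{equation}\label{eq:sign}
\alpha_i^{t+1}=
\begin{cases}
\min\{1,\alpha_i^te^{\eta}\}&\text{if }p_i(\alpha^t)\le sB_i,\\
\alpha_i^te^{-\eta}&\text{otherwise.}
\end{cases}
\end{equation}
Here a larger budget does not increase the speed, so \eqref{eq:key} is unavailable. We instead rescale time and space together.

\begin{theorem}[Sign updates]\label{thm:sign}
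Let $\gamma,\rho\in(0,1)$, $\Lambda=3nD/(\varepsilon\rho)$ and $0<\eta\le\gamma/(10L^2\Lambda)$. For each $t\ge10LD\Lambda/\eta$, with probability at least $1-\rho$, the iterate $\alpha^t$ of \eqref{eq:sign} is an $(\varepsilon+\gamma)$-approximate pacing equilibrium for the budgets $B$.
\end{theorem}

\section{Conclusion}

The condition that guarantees a pacing equilibrium also makes ordinary controllers find one, for all but a small fraction of budget vectors. The reason is general: a bounded cooperative system responds monotonically to a drift, and this response limits how long it can keep moving.

Several questions remain. Our rate is optimal for flows, but we do not claim that the step size in Theorem~\ref{thm:discrete} is the largest possible. The guarantee for sign updates is approximate and holds for each round separately. Finally, we require the initial multipliers to be fixed before the shading is drawn, and we do not treat markets that change in response to the draw.

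\appendix
\section{Missing Proofs}

\subsection{Missing Proofs from Section~\ref{sec:cycle}}

\subsubsection{Proof of Proposition~\ref{prop:cycle}}
\begin{proof}
There is a single outcome, worth $100$ to every buyer. Buyers are indexed modulo $6$. Let $\mu=\E\ln\chi\in[-0.11,0]$, where $\chi$ is uniform on $[1-\delta,1]$, and let
\[
\kappa=\frac12+\frac{1-\sqrt{1-3\eta^2/4}}{\eta}\in[0.5,0.6].
\]
Write $u_j=2+\ln\alpha_j$. When the bids are $100\alpha$, charge buyer $j$
\[
\min\bigl\{100\alpha_j,\ [\,1+\kappa u_j-u_{j+1}+(1-\kappa)\mu\,]^+\bigr\},
\]
interpreted as $100\alpha_j$ if $\alpha_j\alpha_{j+1}=0$. This rule is continuous and individually rational, and it has the stated monotonicity properties.

If $\|u\|_\infty\le1/4$, the perturbed coordinates $u_j+\ln\chi_j$ have absolute value at most $0.36$. The bracket then lies in $(0,2)$ and the cap exceeds $9$, so no truncation is active. Taking expectations gives $p_j(\alpha)=1+\kappa u_j-u_{j+1}$. Hence the update is $u_j\leftarrow u_j+\eta(u_{j+1}-\kappa u_j)$ in this region.

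Let $\omega$ be the sixth root of unity with argument $\pi/3$, and let $\lambda=1+\eta(\omega-\kappa)$. The choice of $\kappa$ gives $|\lambda|=1$. Thus $u_j^t=\frac14\operatorname{Re}(\lambda^t\omega^j)$ is a trajectory that remains in the region. Along it,
\[
p_j(\alpha^t)-1=\tfrac14\operatorname{Re}\bigl(\lambda^t\omega^j(\kappa-\omega)\bigr).
\]
We have $|\kappa-\omega|\ge\sqrt3/2$, and one of the six numbers inside the real part has argument at most $\pi/6$ in absolute value. For that buyer the excess is at least $\frac14\cdot\frac{\sqrt3}2\cdot\frac{\sqrt3}2=\frac3{16}$.
\end{proof}

\subsection{Missing Proofs from Section~\ref{sec:coop}}

\subsubsection{Comparison and the change of clock}

Write $x\vee y$ for the coordinatewise maximum. If $x_i\ge y_i$, then $F_i(x)\le F_i(x\vee y)$, and therefore
\begin{equation}\label{eq:coop}
F_i(x)-F_i(y)\le L\|(x-y)^+\|_\infty\qquad\text{whenever }x_i\ge y_i.
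\end{equation}

A Lipschitz path $u$ in $K$ is a \emph{$\theta$-subsolution} if, at almost every time, $\dot u_i\le F_i(u)+\theta$ for all $i$ with $u_i>a_i$. It is a \emph{$\theta$-supersolution} if, at almost every time, $\dot u_i\ge F_i(u)+\theta$ for all $i$ with $u_i<b_i$. By the definition of $\pi$, a $\theta$-solution is both. For the same reason,
\begin{equation}\label{eq:barrier}
r_\theta(c)\le\sigma\ \Longrightarrow\ \text{the constant path $c$ is a $(\theta+\sigma)$-subsolution and a $(\theta-\sigma)$-supersolution.}
\end{equation}

\begin{lemma}[Comparison]\label{lem:comp}
Let $u$ be a $\theta$-subsolution and $v$ a $\theta'$-supersolution. Then $m=\|(u-v)^+\|_\infty$ satisfies $\dot m\le Lm+(\theta-\theta')^+$ almost everywhere. In particular, if $\theta\le\theta'$ and $u(t_0)\le v(t_0)$, then $u(t)\le v(t)$ for all $t\ge t_0$.
\end{lemma}
\begin{proof}
Consider a time at which $u$, $v$ and $m$ are differentiable and the defining inequalities hold. If $m=0$, then $\dot m=0$. Otherwise choose $i$ with $u_i-v_i=m$. The nonnegative function $m-(u_i-v_i)$ vanishes at this time, so $\dot m=\dot u_i-\dot v_i$. Since $u_i>v_i$, we have $u_i>a_i$ and $v_i<b_i$. By \eqref{eq:coop}, $\dot m\le F_i(u)-F_i(v)+\theta-\theta'\le Lm+\theta-\theta'$. The last claim follows from Gronwall's inequality.
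\end{proof}

Call a family of $\theta$-solutions $(x^\theta)_{\theta\in J}$ on $[0,\infty)$ \emph{ordered} if $J$ is an interval and $x^\theta(0)$ is nondecreasing and Lipschitz in $\theta$. By Lemma~\ref{lem:comp}, the map $(\theta,t)\mapsto x^\theta(t)$ is then nondecreasing in $\theta$ and Lipschitz on compact sets. By Rademacher's theorem, it is differentiable almost everywhere.

\begin{lemma}[Change of clock]\label{lem:clock}
Let $(x^\theta)_{\theta\in J}$ be ordered, and fix $\theta$ in the interior of $J$. Let $\sigma>0$, and let $g:[0,T]\to[\sigma,\infty)$ be measurable with $\|\dot x^\theta\|_\infty\le g$ almost everywhere. Put $\tau(t)=\int_0^tdu/g(u)$. If $0<t<T$ and the family is differentiable at $(\theta,t)$, then
\[
\tau(t)\,|\partial_tx_i^\theta(t)|\le\partial_\theta x_i^\theta(t)\qquad\text{for every }i.
\]
\end{lemma}
\begin{proof}
Let $\lambda$ be a small real number of either sign, with $|\lambda|<\sigma$, and put $\psi(t)=t+\lambda\tau(t)$. Then $\psi'=1+\lambda/g\ge1-|\lambda|/\sigma$ almost everywhere, so $\psi$ is increasing and bi-Lipschitz. The path $y=x^\theta\circ\psi^{-1}$ satisfies, for almost every $t$,
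\[
\|\dot y(\psi(t))-\dot x^\theta(t)\|_\infty
=\|\dot x^\theta(t)\|_\infty\,\frac{|\lambda|}{g(t)\psi'(t)}
\le\hat\lambda:=\frac{|\lambda|}{1-|\lambda|/\sigma}.
\]
Since $y(\psi(t))=x^\theta(t)$, it follows that $y$ is a $(\theta+\hat\lambda)$-subsolution. Also $y(0)=x^\theta(0)\le x^{\theta+\hat\lambda}(0)$. Lemma~\ref{lem:comp} gives
\[
x^\theta(t)\le x^{\theta+\hat\lambda}\bigl(t+\lambda\tau(t)\bigr).
\]
At a point of differentiability, this says that $0\le|\lambda|\,\partial_\theta x_i+\lambda\tau\,\partial_tx_i+o(|\lambda|)$. Divide by $|\lambda|$ and let $\lambda\to0$ from each side.
\end{proof}

\begin{lemma}[Some trajectory nearly stops]\label{lem:rest}
Let $(x^\theta)_{\theta\in J}$ be ordered, where $J=[\theta_1,\theta_2]$ and $\theta_1<\theta_2$. Suppose that all speeds $\|\dot x^\theta\|_\infty$ are at most $\Gamma$ almost everywhere. Let $0<\sigma\le\Gamma$ and $S,T>0$ satisfy
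\[
\frac1T\int_0^T\|x^{\theta_2}(t)-x^{\theta_1}(t)\|_1\,dt\le S(\theta_2-\theta_1),
\qquad T>4S\ln(2\Gamma/\sigma).
\]
Then $r_\theta(x^\theta(t))<\sigma$ for some $\theta\in J$ and $t\in[0,T]$.
\end{lemma}
\begin{proof}
Suppose not, and let $W=\sum_i\partial_\theta x_i^\theta(t)$. The integral of $W$ over $J\times[0,T]$ is at most $ST(\theta_2-\theta_1)$. By Fubini's theorem, there is an interior $\theta$ such that the family is differentiable at $(\theta,t)$ for almost every $t$, and $\int_0^TW(\theta,t)\,dt\le ST$.

Apply Lemma~\ref{lem:clock} with $g(t)=r_\theta(x^\theta(t))\ge\sigma$. This function equals $\|\dot x^\theta(t)\|_\infty$ almost everywhere, so $\tau g\le W$ almost everywhere. Since $\tau'=1/g$, the Cauchy--Schwarz inequality gives
\[
\frac{T^2}4\le\int_{T/2}^T\tau g\,dt\cdot\int_{T/2}^T\frac{\tau'}{\tau}\,dt\le ST\,\ln\frac{\tau(T)}{\tau(T/2)}.
\]
Finally, $\tau(T)\le T/\sigma$ and $\tau(T/2)\ge T/(2\Gamma)$. Hence $T\le4S\ln(2\Gamma/\sigma)$, a contradiction.
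\end{proof}

We also need the one-dimensional Hardy--Littlewood maximal inequality.

\begin{lemma}\label{lem:max}
Let $f:\R\to\R$ be nondecreasing, with $\sup f-\inf f\le A$, and let $M>0$. Outside a set of measure at most $2A/M$, every $\theta$ satisfies $f(\theta+r)-f(\theta-r)\le2Mr$ for all $r>0$.
\end{lemma}
\begin{proof}
If $r$ witnesses a violation at $\theta$, then $r+|\theta'-\theta|$ witnesses one at every nearby $\theta'$. So the exceptional set is open. Cover a compact subset of it by finitely many witnessing intervals $(\theta-r,\theta+r)$. A minimal subcover splits into two families of pairwise disjoint intervals. In each family the increments of $f$ sum to at most $A$, so the lengths sum to at most $A/M$.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:flow}}
\begin{proof}
The family $(x^\theta)_{\theta\in\R}$ is ordered.

\emph{Part (1).} Lemma~\ref{lem:clock} with $g=G$ gives $t|\partial_tx_i^\theta(t)|\le G\,\partial_\theta x_i^\theta(t)$ almost everywhere on $\Theta\times(0,\infty)$. Integrating over $\theta$ proves the claim for almost every $t$. The function $x\mapsto|\pi_i(x,F(x)+\theta\one)|$ is lower semicontinuous, so Fatou's lemma extends the claim to every $t>0$.

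\emph{Part (2).} Put $\sigma=\gamma/(6M)\le H$ and $T=17M\ln(60MG/\gamma)$. Since $G\ge H/2$, all drifts within $2H$ of $\Theta$ give speed at most $\Gamma=5G$. Note that $2\Gamma/\sigma=60MG/\gamma$. Let $U(\theta)=\limsup_{t\to\infty}x^\theta(t)$, taken coordinatewise, and define
\[
f(\theta)=\sum_iU_i(\theta)+\sum_i\frac1T\int_0^Tx_i^\theta(t)\,dt.
\]
Both sums are nondecreasing in $\theta$, and each varies by at most $R$. By Lemma~\ref{lem:max}, outside a set of measure $4R/M=\rho H$ we have $f(\theta+r)-f(\theta-r)\le2Mr$ for all $r>0$. Fix such a $\theta\in\Theta$.

Taking $r=2\sigma$ shows that Lemma~\ref{lem:rest} applies to $J=[\theta+\sigma,\theta+2\sigma]$ with $S=4M$. We obtain $\theta_0\in J$ and $t_0\le T$ such that $c=x^{\theta_0}(t_0)$ has $r_{\theta_0}(c)<\sigma$. By \eqref{eq:barrier}, the constant path $c$ is a $\theta$-supersolution and a $(\theta+3\sigma)$-subsolution. Also $x^\theta(t_0)\le c\le x^{\theta+3\sigma}(t_0)$. By Lemma~\ref{lem:comp}, these inequalities persist at all later times. Hence $x^\theta(t)\le c\le U(\theta+3\sigma)$ for all $t\ge T$.

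The same argument on $[\theta-2\sigma,\theta-\sigma]$ gives a point $c'$ with $x^{\theta-3\sigma}(t)\le c'\le x^\theta(t)$ for all $t\ge T$. Thus, from time $T$ on, $x^\theta(t)$ lies in $[U(\theta-3\sigma),U(\theta+3\sigma)]$. This box has $\ell_1$-diameter at most $6M\sigma=\gamma$.

Since $\gamma$ and $\rho$ are arbitrary, the trajectory is almost surely Cauchy, and part~(2) follows. Its limit $x^*$ is an equilibrium. Indeed, if $x_i^*<b_i$ and $F_i(x^*)+\theta>0$, then $\dot x_i$ would eventually be bounded below by a positive constant, which is impossible. The opposite case is symmetric.
\end{proof}

\subsubsection{Proof of Proposition~\ref{prop:lower}}
\begin{proof}
Let $\mu=2\rho H/n$, $\Theta=[0,H]$ and $F_i(x)=-\mu(x_i+i-1)$, and start at $0$. Then $G\le H$. If $\theta=\mu(i-1+u)$ with $u\in[1/2,1]$, then $x_i^\theta(t)=u(1-e^{-\mu t})$, which is at least $\frac12e^{-\mu t}$ from its limit. As $i$ ranges from $1$ to $n$, these drifts form a subset of $\Theta$ of measure $n\mu/2=\rho H$.
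\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:discrete}}

Extend $F$ to $\R^n$ by $F(x)=F(\Pi x)$. The extension is cooperative and $L$-Lipschitz. Consequently,
\begin{equation}\label{eq:mono}
x\mapsto x+\eta'F(x)\ \text{ is order-preserving for every }0\le\eta'\le1/L.
\end{equation}
This applies to all $\eta'\le\eta$, because $LM\ge1$ implies $\eta\le1/(128L)$. The next lemma shows that confinement forces slow motion, even at the boundary of $K$.

\begin{lemma}[Confined paths are slow]\label{lem:slow}
Let $Q\subseteq K$ have sup-norm diameter at most $\Delta$. Let $y:[t_0,\infty)\to Q$ be Lipschitz, with $\dot y(t)=\pi(y(t),F(\hat y(t))+\theta\one)$ almost everywhere for some points $\hat y(t)\in Q$. Then $\|\dot y(t)\|_\infty\le2L\Delta$ for almost every $t\ge t_0+1/L$.
\end{lemma}
\begin{proof}
Suppose that the equation holds at some $t\ge t_0+1/L$, with $\dot y_i(t)>2L\Delta$. Then $y_i(t)<b_i$, and $F_i+\theta>L\Delta$ throughout $Q$. Hence $y_i$ is nondecreasing on $[t_0,t]$ and stays below $b_i$ there. Its derivative therefore exceeds $L\Delta$ almost everywhere on this interval. It follows that $y_i(t)-y_i(t_0)>\Delta$, a contradiction. Negative velocities are symmetric.
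\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:discrete}]
Call $\vartheta\in C$ \emph{good} if \eqref{eq:good} holds for some $z^*\in K$. Such a point is the limit of $z_k(\vartheta)$, so it is a fixed point of the iteration and hence an equilibrium. The good set is closed, because $K$ is compact and each iterate is continuous in $\vartheta$.

\emph{Step 1: Reduction to a line.}
We will show that, on each line $\{\vartheta_0+\theta\one\}$, the points of $C$ that are not good correspond to a set of $\theta$ of measure at most $2R/M$. This proves the case $q=1$. Every point of $C$ has the form $\vartheta_0+\theta\one$ with $\vartheta_0$ in one of the $n$ lower facets, and on each facet this parametrization has Jacobian one. So the points that are not good have volume at most $nH^{n-1}\cdot2R/M$, which proves the case $q=n$.

Fix a line, absorb $\vartheta_0$ into $F$ (translating $C$ accordingly), and write $z_k^\theta=z_k(\theta\one)$. Interpolate the iterates by
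\[
z^\theta(t)=\Pi\bigl(z_k^\theta+(t-k\eta)(F(z_k^\theta)+\theta\one)\bigr),\qquad k\eta\le t\le(k+1)\eta.
\]
Almost everywhere on this interval, $\dot z^\theta(t)=\pi(z^\theta(t),F(z_k^\theta)+\theta\one)$. For fixed $t$, the point $z^\theta(t)$ is Lipschitz in $\theta$, and it is nondecreasing in $\theta$ by \eqref{eq:mono}.

Let $U(\theta)=\limsup_kz_k^\theta$. Apply Lemma~\ref{lem:max} to $\sum_iU_i$. For every $\theta$ outside a set of measure $2R/M$, the boxes
\[
Q_r=[U(\theta-2r),U(\theta+2r)]
\]
have $\ell_1$-diameter at most $4Mr$ for all $r>0$. Fix such a $\theta$ with $\theta\one\in C$. We prove by induction on $j\ge0$ that, for $r=2^{-j}G$,
\begin{equation}\label{eq:ind}
z_k^{\theta'}\in Q_r\qquad\text{whenever }k\ge jN\text{ and }|\theta'-\theta|\le r.
\end{equation}
At drift $\theta+2G$, every coordinate of the field is at least $G>0$, so $U(\theta+2G)=b$. Likewise $U(\theta-2G)=a$. Thus $Q_G=K$, which proves the case $j=0$. Now assume \eqref{eq:ind} for $j$, and put $t_0=jN\eta$ and $\sigma=r/16$.

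\emph{Step 2: The iterates are approximate solutions.}
Let $|\theta'-\theta|\le r$. Each coordinate of the interpolation lies between its values at consecutive iterates, so $z^{\theta'}(t)\in Q_r$ for $t\ge t_0$. Let $t_1$ be the first multiple of $\eta$ that is at least $t_0+1/L$. By Lemma~\ref{lem:slow}, the path $z^{\theta'}$ has speed at most $8LMr$ after $t_1$. During each subsequent step,
\[
\|F(z^{\theta'}(t))-F(z_k^{\theta'})\|_\infty\le8\eta L^2Mr\le\sigma.
\]
Hence, on $[t_1,\infty)$,
\begin{equation}\label{eq:approx}
z^{\theta'}\text{ is a $(\theta'+\sigma)$-subsolution and a $(\theta'-\sigma)$-supersolution.}
\end{equation}

\emph{Step 3: Finding a barrier.}
Let $J=[\theta+10\sigma,\theta+14\sigma]$. For $\theta'\in J$, let $x^{\theta'}$ be the $\theta'$-solution with $x^{\theta'}(t_1)=z^{\theta'}(t_1)$. By \eqref{eq:approx} and Lemma~\ref{lem:comp},
\begin{equation}\label{eq:sand}
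z^{\theta'-\sigma}(t)\le x^{\theta'}(t)\le z^{\theta'+\sigma}(t)\qquad\text{for all }t\ge t_1.
\end{equation}
These solutions therefore stay in $Q_r$. By Lemma~\ref{lem:slow}, their speeds are at most $\Gamma=8LMr$ after $t_2=t_1+1/L$.

Starting from time $t_2$, they form an ordered family. Lemma~\ref{lem:rest} applies with
\[
S=\frac{4Mr}{4\sigma}=16M,\qquad\frac{2\Gamma}\sigma=256LM,\qquad T=65M\ln(256LM).
\]
It gives $\theta_0\in J$ and $t_3\in[t_2,t_2+T]$ such that $c=x^{\theta_0}(t_3)$ satisfies $r_{\theta_0}(c)<\sigma$. Note that
\[
t_3-t_0\le2/L+\eta+T\le3M+T\le N\eta.
\]

\emph{Step 4: Halving the scale.}
By \eqref{eq:sand} and monotonicity in the drift,
\[
z^{\theta+8\sigma}(t_3)\le c\le z^{\theta+16\sigma}(t_3).
\]
By \eqref{eq:approx}, the left path is a $(\theta+9\sigma)$-subsolution and the right path is a $(\theta+15\sigma)$-supersolution. By \eqref{eq:barrier}, the constant path $c$ is a $(\theta+9\sigma)$-supersolution and a $(\theta+15\sigma)$-subsolution. Lemma~\ref{lem:comp} shows that both inequalities persist after $t_3$. Since $16\sigma=r$, we conclude that
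\[
z_k^{\theta+r/2}\le c\le U(\theta+r)\qquad\text{for all }k\ge(j+1)N.
\]
Repeating Steps~3 and~4 with $J=[\theta-14\sigma,\theta-10\sigma]$ gives a point $c'$ with $z_k^{\theta-r}\le c'\le z_k^{\theta-r/2}$ for all $k\ge(j+1)N$. Hence $U(\theta-r)\le z_k^{\theta-r/2}$ for these $k$. By monotonicity in the drift, \eqref{eq:ind} holds for $j+1$.

\emph{Step 5: The rate.}
The point $z^*=U(\theta)$ belongs to every $Q_r$. If $|h|>G$, then \eqref{eq:good} holds because $K=Q_G$ has $\ell_1$-diameter at most $4MG$. Otherwise, let $j\ge0$ be the largest integer with $jN\le k$ and $2^{-j}G\ge|h|$. By \eqref{eq:ind} and the maximality of $j$,
\[
\|z_k^{\theta+h}-z^*\|_1\le4MG\,2^{-j}\le8M\max\{G\,2^{-k/N},|h|\}.\qedhere
\]
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:noise}}
\begin{proof}
Define $\phi_0=0$ and $\phi_{k+1}=(1-\eta L)\phi_k+\eta\xi_k$. Each coordinate of $\phi_k$ is a weighted sum of martingale differences. The squares of the bounds on its terms sum to at most $\eta^2G^2/(1-(1-\eta L)^2)\le\eta G^2/L$. By the Azuma--Hoeffding inequality and a union bound, with probability at least $1-\rho$,
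\[
\|\phi_k\|_\infty\le E:=G\sqrt{2\eta\ln(2nT/\rho)/L}\qquad\text{for all }k\le T.
\]
Work on this event. Put $h=3LE+\beta$, $\bar z_k=z_k(\vartheta+h\one)$ and $d_k=\phi_k+E\one\in[0,2E]^n$. We claim that $y_k-d_k\le\bar z_k$ for all $k\le T$.

The claim holds for $k=0$. Suppose it holds for some $k<T$. Since $\eta\xi_k=d_{k+1}-d_k+\eta L\phi_k$, we have
\begin{align*}
y_k+\eta(F(y_k)+\vartheta+\xi_k+\zeta_k)
&=(y_k-d_k)+\eta\bigl(F(y_k)+\vartheta+L\phi_k+\zeta_k\bigr)+d_{k+1}\\
&\le(y_k-d_k)+\eta\bigl(F(y_k-d_k)+\vartheta+h\one\bigr)+d_{k+1}\\
&\le\bar z_k+\eta\bigl(F(\bar z_k)+\vartheta+h\one\bigr)+d_{k+1}.
\end{align*}
The first inequality uses the Lipschitz bound, and the second uses \eqref{eq:mono}. The projection is order-preserving, and $\Pi(x+d)\le\Pi x+d$ for $d\ge0$. This proves the claim for $k+1$.

The symmetric argument, with $d_k=\phi_k-E\one$, gives the lower bound in
\[
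z_k(\vartheta-h\one)-2E\one\le y_k\le z_k(\vartheta+h\one)+2E\one.
\]
By \eqref{eq:good} and $LM\ge1$, we obtain $\|y_k-z^*\|_\infty\le8M(G\,2^{-k/N}+\beta)+26MLE$. Finally, $26\sqrt2<37$.
\end{proof}

\subsection{Missing Proofs from Section~\ref{sec:pacing}}

\subsubsection{Proofs of Theorems~\ref{thm:pacing} and~\ref{thm:realized}}
\begin{proof}
We first show that $\ln\alpha_i^t\ge-D$ in every round. This holds at $t=0$. If $\alpha_i^t\le1/(4G)$, then $P_i^t/B_i\le\alpha_i^tG\le1/4\le s_i$, so the multiplier does not decrease. Otherwise $\ln\alpha_i^t>1-D$, and it decreases by at most $\eta G\le\eta L\le1$.

Set $x_i=(\ln\alpha_i)/w_i$, $K=\prod_i[-D/w_i,0]$ and $F_i(x)=-p_i(\alpha)/B_i$. The field $F$ is cooperative by Assumption~\ref{ass:oim}. It is $L$-Lipschitz by \eqref{eq:reg}, because $w_i\le1$. We have $R=D\sum_i1/w_i$, and $\|F+s\|_\infty\le G$ for $s\in C=[1-\varepsilon,1]^n$. Thus $M=2qR/(\rho\varepsilon)\ge1/L$ satisfies \eqref{eq:params} with $H=\varepsilon$.

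By the first paragraph, projection onto the lower faces of $K$ is never needed. With $P_i^t=p_i(\alpha^t)$, the update \eqref{eq:mw} is therefore the iteration of Theorem~\ref{thm:discrete} with $\vartheta=s$. Since $|\ln\alpha_i-\ln\alpha_i^*|\le|x_i-x_i^*|$, the bound in Theorem~\ref{thm:pacing} follows from \eqref{eq:good} with $h=0$. The limit $\alpha^*$ is a positive fixed point of \eqref{eq:mw}. Hence $p_i(\alpha^*)\le s_iB_i$, with equality if $\alpha_i^*<1$.

For Theorem~\ref{thm:realized}, let $\bar P_i^t$ be the conditional mean of $P_i^t$, and put
\[
\xi_{t,i}=\frac{\bar P_i^t-P_i^t}{B_i},\qquad\zeta_{t,i}=\frac{p_i(\alpha^t)-\bar P_i^t}{B_i}.
\]
Then $\|\xi_t\|_\infty\le G$ and $\|\zeta_t\|_\infty\le\beta$. Condition on a vector $s$ for which \eqref{eq:good} holds, and apply Theorem~\ref{thm:noise}.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:sign}}
\begin{proof}
Let $F_i(y)=-p_i(e^y)/B_i$ on $(-\infty,0]^n$. This field is cooperative and $L$-Lipschitz, so \eqref{eq:coop} holds. For $\theta\ge1/4$, let $y_k^\theta$ be the logarithms of the iterates of \eqref{eq:sign} with $s=\theta$. As in the preceding proof, they lie in $[-D,0]^n$. Interpolate them to a path $y^\theta(u)$ with $y^\theta(k\eta)=y_k^\theta$. During step $k$, coordinate $i$ has slope $-1$ if $F_i(y_k^\theta)+\theta<0$. Otherwise it has slope $1$ until it reaches $0$, and slope $0$ afterwards. Put
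\[
h=\frac\gamma{2L\Lambda}\le\frac14,\qquad\kappa=\frac h{5L}\ge\eta,\qquad\nu=\frac\kappa D.
\]

\emph{Step 1: Comparison after rescaling.}
We claim that, for $\theta\ge1/2$, $\lambda\in[1,1+\nu]$ and $u\ge0$,
\begin{equation}\label{eq:rescale}
y^{\theta-h}(u)-2\kappa\one\le y^\theta(\lambda u)\le y^{\theta+h}(u)+2\kappa\one.
\end{equation}
Let $\hat y(u)=y^\theta(\lambda u)/\lambda$. This path is within $D\nu=\kappa$ of $y^\theta(\lambda u)$ and has the same slopes. Let $(X,Y)$ be either $(\hat y,y^{\theta+h})$ or $(y^{\theta-h},\hat y)$. Denote the corresponding shading factors by $\theta_X$ and $\theta_Y=\theta_X+h$. Let $\tilde X$ and $\tilde Y$ be the iterates that determine the current slopes. Then $\|X-\tilde X\|_\infty+\|Y-\tilde Y\|_\infty\le\kappa+2\eta\le3\kappa$.

The function $m=\|(X-Y)^+\|_\infty$ satisfies $m(0)\le\kappa$. At almost every time with $\dot m>0$, some $i$ has $X_i-Y_i=m>0$ and $\dot X_i>\dot Y_i$. Since $Y_i<0$, its slope is $\pm1$. Hence $\dot Y_i=-1$ and $\dot X_i\ge0$, which means that
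\[
F_i(\tilde Y)+\theta_Y<0\le F_i(\tilde X)+\theta_X.
\]
By \eqref{eq:coop}, we get $5L\kappa=h<F_i(\tilde X)-F_i(\tilde Y)\le L(m+3\kappa)$, so $m>2\kappa$. Thus $m$ cannot increase while it is at most $2\kappa$. It follows that $m\le\kappa$ at all times, which proves \eqref{eq:rescale}.

\emph{Step 2: The path moves little on a long window.}
Let $\tau=\eta t$. By \eqref{eq:rescale}, the oscillation of $y_i^s$ on $[\tau,(1+\nu)\tau]$ is at most $y_i^{s+h}(\tau)-y_i^{s-h}(\tau)+4\kappa$. The integral of the difference over $s\in[1-\varepsilon,1]$ telescopes and is at most $2hD$. The sum of the $n$ oscillations therefore has expectation at most
\[
n(2hD/\varepsilon+4\kappa)\le3nDh/\varepsilon=\rho\Lambda h.
\]
By Markov's inequality, with probability at least $1-\rho$, every oscillation is at most $\Lambda h=\gamma/(2L)$. On this event, each $F_i$ stays within $\gamma/2$ of its initial value throughout the window. The window has length $\nu\tau\ge10L\Lambda\kappa=\gamma/L$.

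\emph{Step 3: Approximate equilibrium.}
If $F_i(y^s(\tau))+s<-\gamma$, then coordinate $i$ has slope $-1$ throughout the window. If $F_i(y^s(\tau))+s>\gamma$ and $y_i^s(\tau)<-\gamma$, then it remains negative and has slope $1$ throughout. In either case it moves by at least $\gamma/L$, a contradiction. Hence $p_i(\alpha^t)\le(s+\gamma)B_i$, and either $p_i(\alpha^t)\ge(s-\gamma)B_i$ or $\alpha_i^t\ge e^{-\gamma}\ge1-\gamma$. Since $1-\varepsilon\le s\le1$, the theorem follows.
\end{proof}

\end{document}
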